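\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{{\mathcal D}^{1,2}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\eu}{{\mathbf e}_1}
\newcommand{\zero}{{\mathbf 0}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title[The order of the singularity of eigenfunctions]{The order of the singularity of eigenfunctions at the junction of shrinking tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let two half-spaces of $\R^N$ be joined by a shrinking tube, and let a weighted Dirichlet eigenfunction concentrate in one of them. Felli and Terracini proved that, if its limit has a simple zero at the junction, then its normalized restriction to the other half-space develops a singularity of order $N-1$. We treat zeros of any order $k$, eigenvalues of any multiplicity, and bounded weights which need not vanish near the tube. The normalized restrictions are always precompact, and the order of the singularity is at most an integer determined by the section and by a harmonic polynomial. For simple eigenvalues this bound is optimal, for every section and every polynomial; if the tube is round, the possible orders are exactly $N-1,\dots,N-2+k$. For general sections there is no bound in terms of $k$, already when $k=2$, and the order may depend on the subsequence. When the bound equals $N-1$, we find the exact asymptotics.
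\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

When two chambers communicate through a thin tube, a Dirichlet eigenfunction living in the first leaves an exponentially small trace in the second. After normalization, this trace becomes singular at the mouth of the tube as the section shrinks. The aim of this paper is to determine how strong the singularity can be, with no nondegeneracy condition on the eigenfunction.

Domains of this kind model waveguides and resonators, and their spectra have been much studied. Spectral continuity is treated in \cite{daners}. Sharp convergence rates for eigenvalues were found in \cite{AFT2} when the limit eigenfunction has a simple zero at the junction and in \cite{FO} for zeros of any order; multiple eigenvalues are considered in \cite{AO}. Lower bounds for what crosses the tube were proved in \cite{BHM,DGM}, for junctions lying away from the nodal set.

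The singular profile was discovered by Felli and Terracini \cite{FT}. They showed that a simple zero at one junction produces a singularity of order $N-1$ at the other, and suggested that the two orders are related. For round tubes and weights vanishing around the whole tube, Abatangelo, Felli and Terracini \cite{AFT} then computed the exact normalization. In both papers the simple zero provides positivity, which forces the eigenfunction to travel along the first transversal mode. With a zero of higher order that mode may be absent, and several modes may compete. We identify the combinations of modes that can reach the far junction, using a weighted inequality on long cylinders in the spirit of Agmon and Nirenberg \cite{AN} in place of barriers and frequency functions. We then show that all these combinations do occur.

Let $N\geq3$ and let $\Sigma\subset\{x'\in\R^{N-1}:|x'|<1\}$ be a connected open set of class $C^{2,\alpha}$ containing $0$. For $\e\in(0,1)$ we set $\Omega^\e=D^-\cup\mathcal C_\e\cup D^+$, where
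$$
D^-=\{x_1<0\},\qquad \mathcal C_\e=[0,1]\times\e\Sigma,\qquad D^+=\{x_1>1\}.
$$
We write $\eu=(1,0,\dots,0)$, $B_t^+=D^+\cap B(\eu,t)$, $B_t^-=D^-\cap B(\zero,t)$ and $\Gamma_t^-=D^-\cap\partial B_t^-$. Of the weight we only require
\begin{equation}\label{eq:p}
p\in L^\infty(\R^N)\cap L^{N/2}(\R^N),\qquad p\geq0.
\end{equation}
Let $\D(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the Dirichlet norm, its elements being extended by zero. Let $\sigma_p(\Omega)$ be the set of eigenvalues of $-\Delta u=\lambda pu$ in $\D(\Omega)$. We consider eigenfunctions $u_\e\in\D(\Omega^\e)$ such that, as $\e\to0^+$ (possibly along a sequence),
\begin{equation}\label{eq:u}
-\Delta u_\e=\lambda_\e pu_\e\ \text{ in }\Omega^\e,\quad \lambda_\e\to\lambda_0,\quad u_\e\to u_0\ \text{ in }\D(\R^N),\quad u_0\not\equiv0\ \text{ in }D^+ .
\end{equation}
Then $u_0|_{D^+}$ is an eigenfunction on $D^+$. We denote by $k\geq1$ the order of its zero at $\eu$. For comparison, \cite[Theorem 1.2]{FT} assumes in addition that $k=1$ and that
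\begin{equation}\label{eq:H}
\begin{cases}
p\in C^1(\R^N),\quad x\cdot\nabla p,\ \partial_1p\in L^{N/2}(\R^N),\quad p\not\equiv0\text{ in }D^-,\\
p=0\text{ in }([\frac12,1]\times\Sigma)\cup B_3^+,\\
\lambda_0\text{ is simple on }D^+,\quad \lambda_0\notin\sigma_p(D^-).
\end{cases}
\end{equation}

Both junctions blow up to $\Pi=\{y_1>0\}\cup((-\infty,0]\times\Sigma)$. For $f\in L^2(\Sigma)$, let $Z_f\in\D(\Pi)$ solve
$$
\int_\Pi\nabla Z_f\cdot\nabla v\,dy=\int_\Sigma f(y')v(0,y')\,dy'\quad\text{for all }v\in\D(\Pi),
$$
and put
$$
Gf=Z_f(0,\cdot),\qquad [f,g]=\int_\Sigma f\,Gg\,dy'=\int_\Pi\nabla Z_f\cdot\nabla Z_g\,dy .
$$
This is a scalar product on $L^2(\Sigma)$; its quadratic form is the torsional rigidity appearing in \cite{AFT2,FO,AO}. Let $\kappa_1<\kappa_2<\cdots$ be the square roots of the distinct Dirichlet eigenvalues of $\Sigma$, with eigenspaces $E_j$ and $L^2$-orthogonal projections $\pi_j$. Let $\psi_1>0$ be the $L^2$-normalized first eigenfunction.

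Let $\PP_m$, $m\geq1$, be the space of harmonic polynomials which are homogeneous of degree $m$ and odd in $y_1$, and let $\PP=\bigoplus_m\PP_m$. We write
$$
Q^\flat=\partial_1Q(0,\cdot)\quad(Q\in\PP),\qquad Q^*(y)=|y|^{2-N-2m}Q(y)\quad(Q\in\PP_m).
$$
Every eigenfunction $\varphi$ on $D^+$ has a \emph{leading term} $Q\in\PP_m\setminus\{0\}$ at $\eu$, meaning that $\varphi(\eu+y)=Q(y)+o(|y|^m)$. Let $P_0\in\PP_k$ be that of $u_0$. Let $\mathcal L$ be the span of the leading terms of degree less than $k$ of the eigenfunctions on $D^+$ associated to $\lambda_0$. We define $P\neq0$ by
\begin{equation}\label{eq:P}
P\in P_0+\mathcal L,\qquad [P^\flat,Q^\flat]=0\quad\text{for all }Q\in\mathcal L .
\end{equation}
If $\lambda_0$ is simple on $D^+$, or if $k=1$, then just $P=P_0$. Finally, we set
\begin{gather*}
J=\min\{j:\pi_jGP^\flat\neq0\},\qquad b=\pi_JGP^\flat,\qquad W(P)=E_1\oplus\dots\oplus E_{J-1}\oplus\R b,\\
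d(w)=\min\{m:[w,Q^\flat]\neq0\text{ for some }Q\in\PP_m\},\qquad
d_\Sigma(P)=\max_{w\in W(P)\setminus\{0\}}d(w).
\end{gather*}
By Lemma \ref{l:finite} below, $d_\Sigma(P)$ is finite, and it equals $1$ if and only if
\begin{equation}\label{eq:mom}
[P^\flat,\psi_1]\neq0 .
\end{equation}
Condition \eqref{eq:mom} holds whenever $P^\flat$ does not change sign in $\Sigma$, in particular when $k=1$.

Let $\mathcal H_t^-$ be the space of functions in $L^{2^*}(D^-\setminus B_t^-)$, $2^*=\frac{2N}{N-2}$, which have finite energy and vanish on $\partial D^-$, with the Dirichlet norm. Convergence \emph{away from $\zero$} means convergence in $\mathcal H_t^-$ for every $t>0$ and in $C^1_{\rm loc}(\overline{D^-}\setminus\{\zero\})$. If $p$ is locally H\"older continuous, Schauder estimates turn $C^1$ into $C^2$ in all the statements below.

\begin{Theorem}\label{t:main}
Assume \eqref{eq:p} and \eqref{eq:u}, and let $h>0$ be sufficiently small. Every sequence $\e_n\to0^+$ has a subsequence along which
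$$
\frac{u_\e}{\big(\int_{\Gamma_h^-}u_\e^2\,d\sigma\big)^{1/2}}\to U\not\equiv0\quad\text{away from }\zero .
$$
The profile $U$ solves $-\Delta U=\lambda_0pU$ in $D^-$, and one of the following holds:
\begin{itemize}
\item[(a)] $U\in\D(D^-)$, which is possible only if $\lambda_0\in\sigma_p(D^-)$;
\item[(b)] $U$ has a singularity of order $N-2+d$ with $1\leq d\leq d_\Sigma(P)$. That is, for some $Q\in\PP_d\setminus\{0\}$,
$$
r^{N-2+d}U(rx)\to Q^*(x)\quad\text{away from $\zero$, as }r\to0^+ .
$$
\end{itemize}
\end{Theorem}

Under \eqref{eq:mom} the normalization is explicit. We write $\omega=|\mathbb S^{N-1}|$.

\begin{Theorem}\label{t:exact}
Assume \eqref{eq:p}, \eqref{eq:u}, \eqref{eq:mom} and $\lambda_0\notin\sigma_p(D^-)$. Then
$$
\frac{e^{\kappa_1/\e}}{\e^{N-1+k}}\,u_\e\to\frac{4\kappa_1}{\omega}\,[P^\flat,\psi_1]\,[1,\psi_1]\;\overline U\quad\text{away from }\zero,
$$
where $\overline U$ is the unique solution of $-\Delta\overline U=\lambda_0p\overline U$ in $\bigcap_{t>0}\mathcal H_t^-$ such that $r^{N-1}\overline U(rx)\to|x_1|/|x|^N$ away from $\zero$ as $r\to0^+$. Moreover, there are $r,T>0$ such that, for small $\e$, $u_\e$ has the sign of $[P^\flat,\psi_1]$ throughout $B_r^-\cup\{x\in\mathcal C_\e:x_1<1-T\e\}$.
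\end{Theorem}

For $k=1$, this gives the asymptotics of \cite{FT} and \cite{AFT} for every section, retaining from \eqref{eq:H} only the condition $\lambda_0\notin\sigma_p(D^-)$.

The next theorem shows that, for simple eigenvalues, the bound in Theorem \ref{t:main} cannot be lowered for any $\Sigma$ or any $P$. Thus \eqref{eq:mom} is necessary and sufficient for the order to be $N-1$ regardless of the weight. When it fails, the passage to subsequences cannot be avoided in general.

\begin{Theorem}\label{t:opt}
Let $\Sigma$, $k\geq1$ and $P\in\PP_k\setminus\{0\}$ be arbitrary. There exists $p\in C_c(\R^N)$, $p\geq0$, such that:
\begin{itemize}
\item[i)] $\lambda_0=1$ is simple on $D^+$, $1\notin\sigma_p(D^-)$, and the eigenfunction $u_0$ has leading term $P$;
\item[ii)] for every $w\in W(P)\setminus\{0\}$, some sequence $\e_n\to0^+$ yields a profile with a singularity of order $N-2+d(w)$.
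\end{itemize}
One can take $p\in C_c^\infty(\R^N)$ satisfying \eqref{eq:H} if
\begin{equation}\label{eq:S}
\begin{gathered}
k\geq2,\quad P=y_1\operatorname{Im}(y_2+iy_3)^{k-1},\quad\text{and $\Sigma$ is convex and symmetric}\\
\text{about each hyperplane on which $P^\flat$ vanishes.}
\end{gathered}
\end{equation}
\end{Theorem}

For round tubes the bound can be computed.

\begin{Theorem}\label{t:ball}
Let $\Sigma$ be the unit ball and $P\in\PP_k\setminus\{0\}$. Let $\ell\leq k-1$ be the lowest degree occurring in the expansion of $P^\flat|_{\mathbb S^{N-2}}$ in spherical harmonics. Then the values of $d$ on $W(P)\setminus\{0\}$ are exactly $1,\dots,\ell+1$. In particular $d_\Sigma(P)=\ell+1\leq k$.
\end{Theorem}

\begin{Corollary}\label{c:orders}
\
\begin{itemize}
\item[i)] If $\Sigma$ is the unit ball and $\lambda_0$ is simple on $D^+$, the order of the singularity is at most $N-2+k$. For each $k\geq2$ there is a single smooth weight satisfying \eqref{eq:H} for which each of the orders $N-1,\dots,N-2+k$ occurs along some sequence.
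\item[ii)] For every $n$ there are an ellipsoid $\Sigma$ and a smooth weight satisfying \eqref{eq:H}, with $k=2$, for which an order larger than $n$ occurs along some sequence.
\end{itemize}
\end{Corollary}

For multiple eigenvalues $P$ may be inhomogeneous. Theorems \ref{t:main} and \ref{t:exact} cover this case, but we do not claim that the bound is then attained. Our last result decides between (a) and (b) when the two chambers resonate.

\begin{Theorem}\label{t:res}
Assume \eqref{eq:p}, \eqref{eq:u} and \eqref{eq:mom}. Let $\lambda_0$ be a simple eigenvalue on $D^-$, whose eigenfunction has at $\zero$ a leading term $P_-\in\PP_{k_-}$ with $[P_-^\flat,\psi_1]\neq0$. If $k_-\geq N+2k-1$, every profile has a singularity of order $N-1$. Otherwise every profile belongs to $\D(D^-)$.
\end{Theorem}

Sections \ref{s:harm} and \ref{s:cyl} contain the tools: harmonic functions on $\Pi$ and estimates on long cylinders. Sections \ref{s:right} and \ref{s:left} identify the blow-up limits at the two junctions. Theorems \ref{t:main}, \ref{t:exact} and \ref{t:res} are proved in section \ref{s:asym}, Theorem \ref{t:ball} in section \ref{s:ball}, and Theorem \ref{t:opt} with Corollary \ref{c:orders} in section \ref{s:opt}.

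Throughout, $c,C>0$ are independent of $\e$. We freely use local elliptic estimates \cite{GT} and unique continuation: a solution of $|\Delta u|\leq C|u|$ on a connected open set which vanishes to infinite order at a point is zero (see e.g.\ \cite{JK}).

\section{Harmonic functions on the limit domain}\label{s:harm}

Expansion in powers of $y_1$ shows that $Q\mapsto Q^\flat$ is a bijection from $\PP_m$ onto the homogeneous polynomials of degree $m-1$ in $y'$. The function $Z_f$ is the unique minimizer of
\begin{equation}\label{eq:min}
\frac12\int_\Pi|\nabla v|^2dy-\int_\Sigma fv(0,\cdot)\,dy',\qquad v\in\D(\Pi).
\end{equation}
Hence $f\geq0$ implies $Gf\geq0$. Also, $G$ is injective.

\begin{Lemma}\label{l:finite}
The integers $J$, $d(w)$ for $w\neq0$, and $d_\Sigma(P)$ are finite. Moreover, the conditions $d_\Sigma(P)=1$, $J=1$ and \eqref{eq:mom} are equivalent.
\end{Lemma}
\begin{pf}
The first two are finite because $G$ is injective and polynomials are dense in $L^2(\Sigma)$. The subspaces $\{w\in W(P):[w,Q^\flat]=0\text{ whenever }\deg Q\leq m\}$ of the finite dimensional space $W(P)$ decrease with $m$ and have trivial intersection. So one of them is trivial, and $d_\Sigma(P)<\infty$.

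Clearly \eqref{eq:mom} means $J=1$. In that case $W(P)=\R\psi_1$ and $[\psi_1,1]>0$, so $d_\Sigma(P)=1$. If $J\geq2$, then $\dim W(P)\geq2$, and some nonzero $w\in W(P)$ satisfies $[w,1]=0$.
\end{pf}

By separation of variables,
\begin{equation}\label{eq:Zexp}
Z_f=\sum_je^{\kappa_jy_1}\pi_jGf\quad(y_1<0),\qquad Z_f=\sum_mQ_{m,f}^*\quad(y_1>0,\ |y|>1),
\end{equation}
with $Q_{m,f}\in\PP_m$. In particular
\begin{equation}\label{eq:Zdec}
|Z_f|+|y||\nabla Z_f|\leq C\|f\|_{L^2(\Sigma)}|y|^{1-N}\qquad(y_1>0,\ |y|\geq2).
\end{equation}
Green's formula for $Z_f$ and $Q\in\PP_m$ on a half-ball gives
$$
(N-2+2m)\int_{\mathbb S^{N-1}\cap\{y_1>0\}}Q_{m,f}\,Q\,d\sigma=[f,Q^\flat].
$$
Therefore, if $w\neq0$ and $d=d(w)$, then locally uniformly in $\{y_1\geq0\}\setminus\{0\}$
\begin{equation}\label{eq:Zlim}
\rho^{N-2+d}Z_w(\rho y)\to Q_{d,w}^*(y)\not\equiv0\quad\text{as }\rho\to\infty .
\end{equation}

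For $Q\in\PP$, and for $w$ a finite sum of eigenfunctions of $\Sigma$, we define
$$
\mathcal TQ=Z_{Q^\flat}+Q\,\mathbf 1_{\{y_1>0\}},\qquad
\Phi_w=Z_w+S_w,\qquad S_w=\mathbf 1_{\{y_1<0\}}\sum_j\frac{\sinh(-\kappa_jy_1)}{\kappa_j}\,\pi_jw .
$$
The jumps of $\partial_1$ across $\{0\}\times\Sigma$ cancel, so $\mathcal TQ$ and $\Phi_w$ are harmonic in $\Pi$. Related constructions and classifications appear in \cite{FT,AT}.

\begin{Lemma}\label{l:class}
Let $v\in H^1_{\rm loc}(\overline\Pi)$ be harmonic and vanish on $\partial\Pi$. If $v$ grows at most polynomially in the half-space and at most exponentially in the cylinder, then $v=\mathcal TQ+\Phi_w$ for some $Q$ and $w$ as above.
\end{Lemma}
\begin{pf}
Separation of variables gives $v=Q+o(1)$ at infinity in the half-space and $v=S_w+o(1)$ as $y_1\to-\infty$. By the maximum principle, $v-\mathcal TQ-\Phi_w=0$.
\end{pf}

Convergence \emph{locally in $\Pi$} will mean convergence in $H^1$ of bounded subsets of $\Pi$ and in $C^1$ of compact subsets of $\overline\Pi\setminus(\{0\}\times\partial\Sigma)$. Consider solutions of $|\Delta v|\leq C\e^2|v|$, vanishing on $\partial\Pi$, on subdomains which exhaust $\Pi$ as $\e\to0^+$. If they are bounded in $L^2_{\rm loc}(\overline\Pi)$, then by Caccioppoli's inequality and elliptic regularity a subsequence converges locally in $\Pi$ to a harmonic function.

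\section{Estimates on long cylinders}\label{s:cyl}

The following inequality is of a classical type, see \cite{AN}. We need its explicit dependence on $\delta$.

\begin{Lemma}\label{l:cyl}
Let $H$ be a Hilbert space with an orthonormal basis, $0<\mu_1\leq\mu_2\leq\cdots$, and $t_1\leq t_2$. Let $v,f\in L^2(t_1,t_2+1;H)$ have coordinates satisfying $v_i''-\mu_i^2v_i=f_i$, and assume $\|f(t)\|\leq\eta\|v(t)\|$ a.e. Let $|\gamma|\leq\Gamma$ and $0<\delta\leq1$ satisfy $\big||\gamma|-\mu_i\big|\geq\delta$ for all $i$. There is $C=C(\mu_1,\Gamma)$ such that, if $C\eta\leq\delta$, then
$$
\|e^{\gamma t}v\|_{L^2(t_1,t_2+1;H)}\leq\frac C\delta\,\max_{l=1,2}\,e^{\gamma t_l}\|v\|_{L^2(t_l,t_l+1;H)} .
$$
\end{Lemma}
\begin{pf}
We may assume $t_2>t_1+1$. Let $\chi\in C_c^\infty(t_1,t_2+1)$ equal $1$ on $[t_1+1,t_2]$, with universally bounded $C^2$ norm. The function $V=e^{\gamma t}\chi v$ solves on $\R$
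$$
\big((\partial_t-\gamma)^2-\mu_i^2\big)V_i=e^{\gamma t}(\chi f_i-\chi''v_i)+2(\partial_t-\gamma)(e^{\gamma t}\chi'v_i).
$$
The symbol of the operator on the left has modulus
\begin{equation}\label{eq:symb}
\big(\xi^2+(|\gamma|-\mu_i)^2\big)^{1/2}\big(\xi^2+(|\gamma|+\mu_i)^2\big)^{1/2}\geq c\,\delta\,(1+|\xi|).
\end{equation}
By Plancherel's theorem, $\|V\|\leq C\delta^{-1}(\eta\|V\|+\mathsf m)$, where $\mathsf m$ is the maximum in the statement. The first term is absorbed.
\end{pf}

To apply this in the corridor, let $L=1/\e$ and
$$
v_\e(t)=u_\e(1-\e t,\e\,\cdot)\in L^2(\Sigma),\qquad n_\e(t)=\|v_\e\|_{L^2((t,t+1)\times\Sigma)} .
$$
Here the $\mu_i$ are the $\kappa_j$ and $\eta=C\e^2$. Thus, for fixed $\gamma\notin\{\pm\kappa_j\}$ and small $\e$,
\begin{equation}\label{eq:tube}
e^{\gamma t}n_\e(t)\leq C_\gamma\max\{n_\e(0),\,e^{\gamma L}n_\e(L-1)\}\qquad(0\leq t\leq L-1).
\end{equation}
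At the left, we apply it to $e^{(N-2)t/2}u_\e(e^t\theta)$ with $\theta$ in the half-sphere. Now the $\mu_i$ are the numbers $m+\frac{N-2}2$, $m\geq1$, and $\eta=CR^2$ on $B^-_{eR}\setminus B_\e^-$. Let
$$
m_\e(r)=\Big(\int_{B_{er}^-\setminus B_r^-}u_\e^2\,|x|^{-N}dx\Big)^{1/2}.
$$
For $s\in\frac12+\mathbb Z$, the choice $\gamma=s-\frac{N-2}2$ gives $R_s,C_s>0$ such that
\begin{equation}\label{eq:ann}
r^sm_\e(r)\leq C_s\max\{\e^sm_\e(\e),\,R^sm_\e(R)\}\qquad(\e\leq r\leq R\leq R_s).
\end{equation}

The next lemma is also classical in nature; we include the proof because our potentials are merely bounded.

\begin{Lemma}\label{l:local}
Let $B=\{|y|<1,\ y_1>0\}$ and $V\in L^\infty(B)$. Let $U\in C^1(\overline B\setminus\{0\})$, $U\not\equiv0$, solve $-\Delta U=VU$ and vanish on $\{y_1=0\}\setminus\{0\}$. Assume $U=O(|y|^s)$ for some $s\in\R$. Then there are $m\geq1$ and $Q\in\PP_m\setminus\{0\}$ such that
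$$
|U-\mathsf h|+|y||\nabla(U-\mathsf h)|=O(|y|^{\sigma+1/2})\quad\text{as }y\to0,
$$
where either $(\mathsf h,\sigma)=(Q,m)$ or $(\mathsf h,\sigma)=(Q^*,2-N-m)$.
\end{Lemma}
\begin{pf}
We may take $s\in\frac12+\mathbb Z$. The function $|y|^2VU\mathbf 1_B$ is square integrable against $|y|^{-2(s+1)-N}dy$. In the variables $y=e^t\theta$, we invert the symbol in \eqref{eq:symb} with $\gamma=-s-1-\frac{N-2}2$. This gives a solution $Z$ of $-\Delta Z=VU\mathbf 1_B$ in the half-space, vanishing on the boundary, in the same weighted space. By elliptic estimates, $Z=O(|y|^{s+1})$.

Now $U-Z$ is harmonic in $B$ and is $O(|y|^s)$. Separation of variables yields $U=\mathsf h+O(|y|^{s+1})$, where $\mathsf h$ is harmonic, homogeneous of degree $s+\frac12$, and zero on $\{y_1=0\}$. If $\mathsf h\neq0$, it has the form $Q$ or $Q^*$, and elliptic estimates give the gradient bound. Otherwise we repeat the argument with $s+1$. The process stops: if it did not, the odd extension of $U$ would be a solution across the origin vanishing there to infinite order.
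\end{pf}

\section{Blow-up at the right}\label{s:right}

Let $\Pi_0=\{y\in\Pi:y_1>-1,\ |y|<4\}$ and $\check y=(-y_1,y')$. The quantities
$$
A_\e^+=\|u_\e(\eu+\e y)\|_{L^2(\Pi_0)},\qquad A_\e^-=\|u_\e(\e\check y)\|_{L^2(\Pi_0)}
$$
are positive by unique continuation. For simple eigenvalues, results like the following were obtained in \cite{FT,AFT} for $k=1$ and in \cite{FO} for any $k$. The basis in the proof comes from the order decomposition used in \cite{AO}.

\begin{Proposition}\label{p:right}
As $\e\to0^+$, $\e^{-k}u_\e(\eu+\e y)\to\mathcal TP$ locally in $\Pi$. Moreover, $\e^{2-N-2k}(\lambda_0-\lambda_\e)$ has a finite positive limit.
\end{Proposition}
\begin{pf}
Let $\chi$ be smooth, equal to $0$ for $|y|\leq2$ and to $1$ for $|y|\geq3$. Put $z_\e=\chi(\frac{x-\eu}\e)u_\e|_{D^+}$. Then $z_\e\to u_0$ in $\D(D^+)$ and
$$
-\Delta z_\e-\lambda_0pz_\e=(\lambda_\e-\lambda_0)pz_\e+F_\e .
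$$
By Caccioppoli's inequality and scaling, the commutator term $F_\e$ has norm at most $C\e^{(N-2)/2}A_\e^+$ in the dual of $\D(D^+)$. Testing with $u_0$ gives the same bound for $|\lambda_\e-\lambda_0|$. By the Fredholm alternative, it also holds for $\|z_\e-\varphi_\e\|_{\D}$, where $\varphi_\e\to u_0$ is the projection of $z_\e$ on the eigenspace of $\lambda_0$. Sobolev's inequality then yields
\begin{equation}\label{eq:close}
\|(z_\e-\varphi_\e)(\eu+\e y)\|_{L^{2^*}(\{y_1>0\})}\leq CA_\e^+ .
\end{equation}

Choose a basis $\varphi_1=u_0,\varphi_2,\dots$ of the eigenspace adapted to the filtration by order of vanishing. Its leading terms $P_i\in\PP_{k_i}$ are then linearly independent. Write $\varphi_\e=\sum c_i^\e\varphi_i$, so that $c_1^\e\to1$ and $c_i^\e\to0$ for $i>1$. Since $z_\e=0$ in $B_{2\e}^+$ and $\e^{-k_i}\varphi_i(\eu+\e y)\to P_i$, \eqref{eq:close} shows that the numbers $c_i^\e\e^{k_i}/A_\e^+$ are bounded. In particular $\e^k\leq CA_\e^+$, so those with $i>1$ and $k_i\geq k$ tend to zero. Hence, along a subsequence,
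$$
\frac{\e^k}{A_\e^+}\to\theta\geq0,\qquad\frac{\varphi_\e(\eu+\e y)}{A_\e^+}\to\widetilde P\in\theta P_0+\mathcal L .
$$
We have $n_\e(0)\leq A_\e^+$ and $n_\e(L-1)\leq C\e^{-N/2}$. So \eqref{eq:tube} with $\gamma=-\kappa_1/2$ gives $n_\e(t)\leq CA_\e^+e^{\kappa_1t/2}$. By this bound and \eqref{eq:close}, a subsequence of $u_\e(\eu+\e y)/A_\e^+$ converges locally in $\Pi$, and by Lemma \ref{l:class} the limit is $\mathcal T\widetilde P$. It has norm $1$ in $L^2(\Pi_0)$, so $\widetilde P\neq0$.

Green's formula in $D^+$ gives
\begin{equation}\label{eq:green}
(\lambda_0-\lambda_\e)\int_{D^+}pu_\e\varphi_i\,dx=\int_{\{1\}\times\e\Sigma}u_\e\,\partial_1\varphi_i\,dx'=A_\e^+\e^{N-2+k_i}\big([\widetilde P^\flat,P_i^\flat]+o(1)\big).
\end{equation}
The case $i=1$ shows that $|\lambda_0-\lambda_\e|\leq CA_\e^+\e^{N-2+k}$. Therefore $[\widetilde P^\flat,P_i^\flat]=0$ whenever $k_i<k$. These $P_i$ span $\mathcal L$, so $\widetilde P=\theta P$ by \eqref{eq:P}, and $\theta>0$. Thus $\e^{-k}u_\e(\eu+\e y)\to\mathcal TP$, whatever the subsequence. The last claim follows from \eqref{eq:green} with $i=1$, since $[P^\flat,P_0^\flat]=[P^\flat,P^\flat]>0$.
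\end{pf}

\section{Blow-up at the left}\label{s:left}

We first follow $u_\e$ along the corridor. Let $\kappa=\kappa_J$, and let
$$
a_\e(t)=\tfrac12e^{\kappa t}\,\pi_J\big(v_\e(t)-\kappa^{-1}v_\e'(t)\big).
$$
For a harmonic function this would be the coefficient of $e^{-\kappa t}$ in the $J$-th mode.

\begin{Lemma}\label{l:corr}
Let $\gamma\in(\kappa_J,\kappa_{J+1})$. As $\e\to0^+$,
\begin{itemize}
\item[i)] $n_\e(t)\leq Ce^{\gamma(L-t)}A_\e^-$ for $0\leq t\leq L-1$;
\item[ii)] $a_\e(L-1)=\e^k(b+o(1))+o(e^{\kappa L}A_\e^-)$.
\end{itemize}
\end{Lemma}
\begin{pf}
By Proposition \ref{p:right} and \eqref{eq:Zexp}, $\e^{-k}n_\e(t)\to n_0(t)\geq ce^{-\kappa t}$ for every $t\geq0$. Fix $t_0$ with $e^{\gamma t_0}n_0(t_0)>C_\gamma n_0(0)$. The same inequality holds for $n_\e$ when $\e$ is small. Hence the maximum in \eqref{eq:tube} is its second entry. Since $n_\e(L-1)\leq A_\e^-$, this proves i).

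Next we use Lemma \ref{l:cyl} with exponent $\kappa+\e$ and $\delta=\e$, which is allowed because $\eta=O(\e^2)$. As $e^{\e t}\leq e$ on $(0,L)$, we get
$$
\|e^{\kappa t}v_\e\|_{L^2((0,L)\times\Sigma)}\leq C\e^{-1}(\e^k+e^{\kappa L}A_\e^-).
$$
The equation gives $\|a_\e'(t)\|\leq C\e^2e^{\kappa t}\|v_\e(t)\|$. So, by Schwarz's inequality,
$$
\|a_\e(L-1)-a_\e(1)\|\leq C\e^{1/2}(\e^k+e^{\kappa L}A_\e^-).
$$
Finally $a_\e(1)=\e^k(b+o(1))$ by Proposition \ref{p:right}.
\end{pf}

We now fix $R>0$ such that $R\leq R_s$ for $s=\frac12,\frac32,\dots,N-\frac32+d_\Sigma(P)$. By Sobolev's inequality we can also arrange that, for small $\e$,
\begin{equation}\label{eq:coer}
\lambda_\e\int_{B_{2R}^-\cup\mathcal C_\e}pv^2dx\leq\frac12\int_{\R^N}|\nabla v|^2dx\quad\text{for all }v\in\D(\R^N).
\end{equation}
Let $M_\e=\|u_\e\|_{L^{2^*}(D^-\setminus B_R^-)}>0$. Note that $m_\e(R)\leq CM_\e$ and $m_\e(\e)\leq A_\e^-$.

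\begin{Lemma}\label{l:left}
Assume that, along a sequence $\e\to0^+$,
\begin{equation}\label{eq:case}
M_\e\leq\e^{1/2}A_\e^- .
\end{equation}
Then there are $w\in W(P)\setminus\{0\}$ and $\theta\geq0$ such that, along a subsequence,
$$
\frac{u_\e(\e\check y)}{A_\e^-}\to\Phi_w\ \text{ locally in }\Pi,\qquad\frac{\e^ke^{-\kappa/\e}}{A_\e^-}\to\theta,\qquad\pi_Jw=2\kappa\theta b .
$$
\end{Lemma}
\begin{pf}
By \eqref{eq:ann} with $s=\frac12$, we have $m_\e(\e\rho)\leq C\rho^{-1/2}A_\e^-$ for $1\leq\rho\leq R/\e$. Together with Lemma \ref{l:corr} i), this shows that a subsequence of $u_\e(\e\check y)/A_\e^-$ converges locally in $\Pi$. The limit has norm $1$ in $L^2(\Pi_0)$, decays in the half-space, and is $O(e^{\gamma|y_1|})$ in the cylinder. By Lemma \ref{l:class} it equals $\Phi_w$ with $0\neq w\in E_1\oplus\dots\oplus E_J$.

Since $t=L+y_1$, it follows that $a_\e(L-1)=e^{\kappa L}A_\e^-\big(\frac1{2\kappa}\pi_Jw+o(1)\big)$. Comparison with Lemma \ref{l:corr} ii) gives
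$$
\frac{\e^ke^{-\kappa L}}{A_\e^-}\,(b+o(1))=\frac{\pi_Jw}{2\kappa}+o(1).
$$
As $b\neq0$, the remaining claims follow.
\end{pf}

\section{Asymptotics at the left junction}\label{s:asym}

Given a sequence $\e\to0^+$, we pass to a subsequence of one of two kinds. Either \eqref{eq:case} always fails, and we set $s=\frac12$. Or it always holds, together with the conclusion of Lemma \ref{l:left}, and we set $s=N-\frac32+d(w)$. Let $U_\e=u_\e/M_\e$.

\begin{Proposition}\label{p:U}
For small $\e$,
\begin{equation}\label{eq:growth}
m_\e(r)\leq Cr^{-s}M_\e\qquad(\e\leq r\leq R).
\end{equation}
Along a further subsequence, $U_\e\to U\not\equiv0$ away from $\zero$. The limit solves $-\Delta U=\lambda_0pU$ in $D^-$, and $U=O(|x|^{-s})$ near $\zero$.
\end{Proposition}
\begin{pf}
If \eqref{eq:case} fails, \eqref{eq:growth} is immediate from \eqref{eq:ann}. Otherwise $m_\e(\e\rho)/A_\e^-\to m_0(\rho)$ for all $\rho\geq1$, where $m_0$ is the analogous quantity for $Z_w$. By \eqref{eq:Zlim}, $\rho^sm_0(\rho)\to\infty$ as $\rho\to\infty$. Hence $(\e\rho)^sm_\e(\e\rho)>C_s\e^sm_\e(\e)$ for some fixed $\rho$ and all small $\e$. So the maximum in \eqref{eq:ann} is its second entry, which proves \eqref{eq:growth}.

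Let $\chi$ be smooth, zero near $\zero$, and equal to $1$ outside $B(\zero,t)$. For small $\e$,
$$
\int_{D^-}|\nabla(\chi U_\e)|^2dx=\int_{D^-}\big(|\nabla\chi|^2+\lambda_\e p\chi^2\big)U_\e^2\,dx,
$$
and the right-hand side is bounded by \eqref{eq:growth} and the definition of $M_\e$. Thus a subsequence converges weakly in every $\mathcal H_t^-$ to a solution $U$, which satisfies the same identity with $\lambda_0$. The right-hand sides converge, by Rellich's theorem and $p\in L^{N/2}$. So the convergence is strong, and $\|U\|_{L^{2^*}(D^-\setminus B_R^-)}=1$. Elliptic estimates give the $C^1$ convergence and the pointwise bound.
\end{pf}

\begin{pfn}{Theorem \ref{t:main}}
By the min-max principle and unique continuation, the $i$-th eigenvalue on $D^-\setminus\overline{B_h^-}$ is strictly increasing in $h$ as long as it exists. It is also at least the $i$-th eigenvalue on $D^-$. Hence $\lambda_0\in\sigma_p(D^-\setminus\overline{B_h^-})$ for only finitely many $h>0$. For any other $h$, the function $U$ of Proposition \ref{p:U} cannot vanish identically on $\Gamma_h^-$. Replacing $M_\e$ by the normalization of the theorem therefore only multiplies $U$ by a positive constant.

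We apply Lemma \ref{l:local} to $U$. Its first alternative gives $U\in\D(D^-)$. The second gives a leading term $Q^*$ with $Q\in\PP_d$ and $N-2+d\leq s$. In that case \eqref{eq:case} holds and $d\leq d(w)\leq d_\Sigma(P)$. The convergence in (b) holds in $C^1_{\rm loc}$ by Lemma \ref{l:local}. It holds in $\mathcal H_t^-$ by dominated convergence, since $|\nabla U|\leq C|x|^{1-N-d}$ in $B_1^-$ and $U\in\mathcal H_1^-$.
\end{pfn}

For the rest of this section we assume \eqref{eq:mom}. Then $d_\Sigma(P)=1$, and the function $U$ of Proposition \ref{p:U} satisfies $r^{N-1}U(rx)\to\beta|x_1|/|x|^N$. Here $\beta=0$ exactly in case (a). If \eqref{eq:case} holds, then
\begin{equation}\label{eq:w1}
w=2\kappa_1\theta\,[P^\flat,\psi_1]\,\psi_1,\qquad\theta>0 .
\end{equation}

\begin{Lemma}\label{l:beta}
If \eqref{eq:case} fails, then $\beta=0$ and $\e^{N-1}A_\e^-/M_\e\to0$. If it holds, then
$$
\frac{\e^{N-1}A_\e^-}{M_\e}\to\frac{\omega\beta}{2[w,1]} .
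$$
\end{Lemma}
\begin{pf}
The first claim is clear. For the second, let $\xi_\e$ solve $-\Delta\xi_\e=\lambda_\e p\xi_\e$ in $B_{2R}^-$ with boundary value $|x_1|$. By \eqref{eq:coer}, $\xi_\e$ exists, $\xi_\e\geq|x_1|$, and $\xi_\e\to\xi_0$ in $C^1(\overline{B_R^-})$. Let $c_0=-\partial_1\xi_0(\zero)\geq1$. Green's formula and Lemma \ref{l:left} give, for fixed $r\leq R$,
$$
\int_{\Gamma_r^-}(U_\e\partial_\nu\xi_\e-\xi_\e\partial_\nu U_\e)\,d\sigma=-\int_{\{0\}\times\e\Sigma}U_\e\,\partial_1\xi_\e\,dx'=\frac{\e^{N-1}A_\e^-}{M_\e}\big(c_0[w,1]+o(1)\big).
$$
The left-hand side tends to $\int_{\Gamma_r^-}(U\partial_\nu\xi_0-\xi_0\partial_\nu U)\,d\sigma$, which does not depend on $r$. Letting $r\to0^+$, we find that it equals $Nc_0\beta\int_{\Gamma_1^-}x_1^2\,d\sigma=c_0\beta\omega/2$.
\end{pf}

\begin{pfn}{Theorem \ref{t:exact}}
Case (a) is excluded, so $\beta\neq0$ and \eqref{eq:case} holds. The function $\overline U=U/\beta$ has the required properties. The difference of two such functions lies in $\D(D^-)$ by Lemma \ref{l:local}, hence is zero. By Lemmas \ref{l:beta} and \ref{l:left} and by \eqref{eq:w1},
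$$
\beta M_\e\sim\frac2\omega[w,1]\,\e^{N-1}A_\e^-\sim\frac{4\kappa_1}\omega[P^\flat,\psi_1][1,\psi_1]\,\e^{N-1+k}e^{-\kappa_1/\e}.
$$
Since $u_\e/(\beta M_\e)\to\overline U$, the stated limit holds along a subsequence of every sequence, hence as $\e\to0^+$.

For the sign, suppose $[P^\flat,\psi_1]>0$. For some small $r\leq R$ we have $\overline U\geq c|x_1|$ on $\Gamma_r^-$. By \eqref{eq:Zexp} and Hopf's lemma for $\psi_1$, $\mathcal TP(-T,\cdot)\geq c\psi_1$ for some large $T$. By $C^1$ convergence, $u_\e>0$ on $\Gamma_r^-$ and on the section $x_1=1-T\e$ when $\e$ is small. Testing the equation with the negative part of $u_\e$ in the region between them, we get $u_\e\geq0$ there from \eqref{eq:coer}. The strong maximum principle concludes the proof.
\end{pfn}

\begin{pfn}{Theorem \ref{t:res}}
Let $\varphi$ be the eigenfunction on $D^-$. As in \eqref{eq:green},
\begin{equation}\label{eq:green-}
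(\lambda_0-\lambda_\e)\int_{D^-}pU_\e\varphi\,dx=-\e^{k_--1}\,\frac{\e^{N-1}A_\e^-}{M_\e}\int_\Sigma\frac{u_\e(0,\e y')}{A_\e^-}\big(P_-^\flat+o(1)\big)dy' .
\end{equation}
By \eqref{eq:growth}, where $s\leq N-\frac12$, and by Lemma \ref{l:beta}, $\int_{B_r^-}|U_\e|\,dx\leq Cr^{1/2}$ for $\e\leq r\leq R$. So the integral on the left tends to the finite number $\int_{D^-}pU\varphi\,dx$. The integral on the right is bounded, by the Caccioppoli and trace inequalities. Recall also that $\lambda_0-\lambda_\e$ is of exact order $\e^{N-2+2k}$.

If $\beta=0$, then $U$ is a nonzero multiple of $\varphi$. The left-hand side of \eqref{eq:green-} is of exact order $\e^{N-2+2k}$, and the right-hand side is $o(\e^{k_--1})$ by Lemma \ref{l:beta}. Hence $k_-<N+2k-1$.

If $\beta\neq0$, the integral on the right tends to $[w,P_-^\flat]\neq0$. The right-hand side is then of exact order $\e^{k_--1}$, and the left-hand side is $O(\e^{N-2+2k})$. Hence $k_-\geq N+2k-1$.
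\end{pfn}

\section{Round tubes}\label{s:ball}

Let $\Sigma$ be the unit ball. We write $y'=r\vartheta$ with $\vartheta\in\mathbb S^{N-2}$, and $\nu=\frac{N-3}2$. Given a spherical harmonic $Y\neq0$ of degree $l$ on $\mathbb S^{N-2}$, a function is \emph{of type $Y$} if it has the form $\phi(y_1,r)Y(\vartheta)$. The map $f\mapsto Z_f$ commutes with the orthogonal projection on functions of type $Y$. If $f=g(r)Y$ with $g\geq0$, then $Z_f=\phi Y$ with $\phi\geq0$, because replacing $\phi$ by $|\phi|$ does not increase \eqref{eq:min}.

Let $z_{\mu,i}$ be the $i$-th positive zero of the Bessel function $\mathsf J_\mu$. The eigenfunctions of $\Sigma$ of type $Y$ are $g_{l,i}(r)Y$, where $g_{l,i}(r)=r^{-\nu}\mathsf J_{\nu+l}(z_{\nu+l,i}\,r)$, with eigenvalues $z_{\nu+l,i}^2$. We use two classical facts \cite[Chapter XV]{W}: for $\mu\geq0$,
\begin{equation}\label{eq:bessel}
z_{\mu,i}\text{ is strictly increasing in }\mu,\qquad z_{\mu+2,i}<z_{\mu,i+1}.
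\end{equation}
The key point is a count of nodal domains, in the manner of Sturm and Courant.

\begin{Lemma}\label{l:sturm}
If $w=\sum_{i=1}^mc_ig_{l,i}Y$ with $c_m\neq0$, then $l+1\leq d(w)\leq l+2m-1$.
\end{Lemma}
\begin{pf}
Write $\Phi_w=\phi Y$, with $\phi$ defined on the planar domain
$$
\Pi_*=\{y_1>0,\ r>0\}\cup\{y_1\leq0,\ 0<r<1\}.
$$
Let $d=d(w)$. The polynomial $Q_{d,w}$ is of type $Y$ and odd in $y_1$. So $d=l+2n+1$ for some $n\geq0$, and $Q_{d,w}$ is a multiple of
$$
r^lY(\vartheta)\,|y|^{2n+1}\,C_{2n+1}^{(l+\frac{N-2}2)}(y_1/|y|).
$$
This Gegenbauer polynomial has $n$ simple zeros in $(0,1)$. By \eqref{eq:Zlim}, there are $n+1$ rays in the open quadrant, ordered by angle, along which $\phi$ eventually has alternating strict signs.

Every component $\mathcal O$ of $\{\phi\neq0\}$ in $\Pi_*$ contains points with $y_1$ arbitrarily negative. Otherwise $\phi\mathbf 1_{\mathcal O}Y$ would belong to $\D(\Pi)$, and testing $\Delta\Phi_w=0$ with it would show that it has zero energy.

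As $T\to\infty$, the function $e^{-z_{\nu+l,m}T}r^{-l}\phi(-T,r)$ converges in $C^1[0,1]$ to a nonzero multiple of $r^{-l}g_{l,m}$, by \eqref{eq:Zexp} and the definition of $\Phi_w$. The limit is nonzero at $0$, has $m-1$ zeros in $(0,1)$, and all its zeros in $(0,1]$ are simple. Fix $T$ so large that $\phi(-T,\cdot)$ changes sign exactly $m-1$ times.

Join a far point of each ray to the segment $\{y_1=-T\}$ by a path in $\{\phi\neq0\}$, stopped when it first meets the segment. Prolong these paths along the rays up to a quarter circle enclosing their parts in $\{y_1\geq0\}$. We obtain $n+1$ paths joining two opposite sides of a topological rectangle. Consecutive paths carry opposite signs, hence are disjoint. By the Jordan curve theorem, their endpoints on the segment are ordered as the rays are. Thus $\phi(-T,\cdot)$ changes sign at least $n$ times, and $n\leq m-1$.
\end{pf}

\begin{pfn}{Theorem \ref{t:ball}}
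Write $P^\flat=r^{k-1}\sum_{l\geq\ell}Y_l$, with $Y_l$ of degree $l$ and $Y_\ell\neq0$. Then $GP^\flat=\sum_{l\geq\ell}\phi_l(r)Y_l$ with $\phi_\ell\geq0$ and $\phi_\ell\not\equiv0$. Since $g_{\ell,1}>0$ in $(0,1)$, \eqref{eq:bessel} shows that $\kappa_J=z_{\nu+\ell,1}$ and that $b$ is a nonzero multiple of $g_{\ell,1}Y_\ell$. So, for each $l\leq\ell$, $W(P)$ contains a function $g_{l,1}Y$ with $Y$ of degree $l$. By Lemma \ref{l:sturm}, $d$ takes the value $l+1$ on it.

Now let $w\in W(P)\setminus\{0\}$ be arbitrary. For some $Y$, of degree $l$ say, its component of type $Y$ is $w_Y=\sum_{i\leq m}c_ig_{l,i}Y$ with $c_m\neq0$. By \eqref{eq:bessel},
$$
z_{\nu+l+2m-2,1}\leq z_{\nu+l,m}\leq\kappa_J=z_{\nu+\ell,1},
$$
so $l+2m-2\leq\ell$. Since $Z_{w_Y}$ is a component of $Z_w$, we conclude that $d(w)\leq d(w_Y)\leq l+2m-1\leq\ell+1$.
\end{pfn}

\section{Optimality of the bound}\label{s:opt}

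Fix $\Sigma$ and $P\in\PP_k\setminus\{0\}$. We start from a weight which vanishes around the tube. We then add small bumps inside the tube, which leave the limit problems unchanged but select the modes arriving at the left.

In case \eqref{eq:S}, \emph{even} and \emph{odd} refer to all the reflections about the nodal hyperplanes of $P^\flat$. The odd eigenfunctions of $\Sigma$ correspond to the Dirichlet eigenfunctions of one sector, which is connected. So the lowest one is unique up to a factor and has the sign of $P^\flat$. By minimality in \eqref{eq:min}, $GP^\flat$ is odd and $P^\flat\,GP^\flat\geq0$. Hence
\begin{equation}\label{eq:odd}
\text{in case \eqref{eq:S}, the odd functions in $E_1\oplus\dots\oplus E_J$ are the multiples of $b$.}
\end{equation}

\subsection{The unperturbed weight}
Let $\mathcal G^-$ be the Green operator of $D^-$.

\begin{Lemma}\label{l:p0}
There is $p_0\in C_c^\infty(\R^N)$, $p_0\geq0$, vanishing in $B(\eu,4)$, such that $1$ is a simple eigenvalue on $D^+$ with eigenfunction $u_0=P(\cdot-\eu)$ in $B_4^+$. Moreover $p_0\not\equiv0$ in $D^-$ and $\mathcal G^-p_0\leq\frac14$, so that $1\notin\sigma_{p_0}(D^-)$. In case \eqref{eq:S}, $p_0$ is even and $u_0$ is odd.
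\end{Lemma}
\begin{pf}
Take $0\leq p_*\in C_c^\infty(4,5)$, scaled so that the first eigenvalue for the radial weight $p_*$ in $\R^{N+2k}$ is $1$. The first eigenfunction $\varrho$ is radial and positive, and we may assume $\varrho=1$ on $[0,4]$. Then $u_*=\varrho(|x-\eu|)P(x-\eu)$ is an eigenfunction on $D^+$ for the weight $p_*(|x-\eu|)$, with eigenvalue $1$.

Let $\phi=\chi u_*$, where $\chi\geq0$ is smooth, nontrivial and compactly supported in $D^+\cap\{p_*u_*\neq0\}$; in case \eqref{eq:S} take $\chi$ even. For small $s>0$, $u_*+s\phi$ is an eigenfunction with eigenvalue $1$ for the smooth weight
$$
p_s=p_*-s\,\frac{\Delta\phi+p_*\phi}{u_*+s\phi}\geq0 .
$$
Suppose that this eigenvalue is multiple for a sequence $s\to0^+$. Take normalized eigenfunctions $v_s$ orthogonal to $u_*+s\phi$. A subsequence converges to an eigenfunction $v\neq0$ for $p_*$, orthogonal to $u_*$. From $\int(p_s-p_*)v_sv\,dx=0$ we obtain
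$$
0=\int(\Delta\phi+p_*\phi)\frac{v^2}{u_*}\,dx=2\int\chi u_*^2\Big|\nabla\frac v{u_*}\Big|^2dx .
$$
By unique continuation $v$ is a multiple of $u_*$, a contradiction.

We fix a small $s$. We extend $p_s$ to $\{x_1\leq1\}$ as $p_*$ times a cut-off in $x_1$ vanishing for $x_1\leq\frac12$. Finally we add a small axially symmetric bump in $D^-\setminus B(\eu,4)$.
\end{pf}

\subsection{Perturbations in the corridor}
Let $a\in\{1,\frac14\}$, $x_*=a\eu$, and from now on $L=a/\e$. For fixed $T>0$, we consider weights $p_0+q$ with
\begin{equation}\label{eq:q}
q(x)=\e^{-2}V\Big(\frac{x-x_*}\e\Big),\qquad V\in C_c^\infty\big((-T,0)\times(\Sigma\setminus\{0\})\big),\qquad0\leq q\leq1 .
\end{equation}
The orthogonal projections of $\D(\R^N)$ on $\D(\Omega^\e)$ converge strongly to the one on $\D(D^-\cup D^+)$, and $\|q\|_{L^{N/2}}\to0$. So the compact operators associated to these eigenvalue problems converge in norm (cf.\ \cite{daners}). For small $\e$, uniformly in $q$, there is therefore exactly one eigenvalue $\lambda$ on $\Omega^\e$ in a fixed neighborhood of $1$. It is simple and tends to $1$.

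A corresponding eigenfunction $u$ has an expansion
\begin{equation}\label{eq:modes}
u(x_*+\e y)=\sum_j\big(e^{\kappa_jy_1}\alpha_j+e^{-\kappa_j(y_1+L)}\beta_j\big)\quad(-L<y_1<-T),\qquad\alpha_j,\beta_j\in E_j .
\end{equation}
We set $f=\sum_j2\kappa_je^{-\kappa_jL}\alpha_j$. For $w\in W(P)\setminus\{0\}$ and $d=d(w)$, let $U_w$ solve
$$
U_w(x)=Q_{d,w}^*(\check x)+\mathcal G^-(p_0U_w)(x),\qquad x\in D^- .
$$
This equation is uniquely solvable by contraction on $K=D^-\cap\operatorname{supp}p_0$, and its last term is bounded. So $U_w$ has a singularity of order $N-2+d$.

\begin{Lemma}\label{l:repr}
For small $\e$, $\|\sum_j\beta_j\|_{L^2(\Sigma)}\leq C\|f\|_{L^2(\Sigma)}$. If $f=w+O(e^{-c/\e})$ in $L^2(\Sigma)$, then $\e^{2-N-d}u\to U_w$ locally uniformly in $D^-$.
\end{Lemma}
\begin{pf}
Let $M=\max_K|u|$, $\mathcal R=\lambda\mathcal G^-(p_0u)$ and $g(y')=-\e\,\partial_1\mathcal R(0,\e y')$. Then $|\mathcal R|\leq M/2$ and $|g|\leq C\e M$. Define $Z\in\D(\Pi)$ as $(u-\mathcal R)(\e\check y)$ for $y_1>0$ and as $\sum_je^{\kappa_jy_1}\pi_ju(0,\e\,\cdot)$ for $y_1<0$. It is harmonic on both sides of $\{0\}\times\Sigma$. By \eqref{eq:modes}, $u(\e\check y)=Z+S_f$ for $-1<y_1<0$. Since $u$ is harmonic across the junction, $\partial_1Z$ jumps by $-(f+g)$. Hence $Z=Z_{f+g}$, that is,
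\begin{equation}\label{eq:repr}
u(x)=Z_f(\check x/\e)+Z_g(\check x/\e)+\lambda\mathcal G^-(p_0u)(x)\quad\text{in }D^- .
\end{equation}
By \eqref{eq:Zdec}, the middle term is $O(\e^NM)$ on compact subsets of $D^-$. Therefore
$$
M\leq C\max_K|Z_f(\check x/\e)|\leq C\e^{N-1}\|f\| .
$$
The first claim follows, because $\sum_j(e^{-\kappa_jL}\alpha_j+\beta_j)=G(f+g)$.

If $f=w+O(e^{-c/\e})$, then $\e^{2-N-d}Z_f(\check x/\e)\to Q_{d,w}^*(\check x)$ by \eqref{eq:Zdec} and \eqref{eq:Zlim}. In particular $M=O(\e^{N-2+d})$. The second claim now follows from \eqref{eq:repr} by contraction.
\end{pf}

\begin{Proposition}\label{p:tune}
Let $w\in W(P)\setminus\{0\}$. For small $\e$ there are perturbations $q_\e$ as in \eqref{eq:q}, with $\|q_\e\|_\infty\to0$, whose eigenfunctions, suitably normalized, converge to $U_w$ locally uniformly in $D^-$. In case \eqref{eq:S}, one can take $a=\frac14$ and $q_\e\to0$ uniformly with all derivatives.
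\end{Proposition}
\begin{pf}
Let $F$ be the $L^2$-orthogonal complement of $b$ in $E_1\oplus\dots\oplus E_J$. For $\psi\in F$, we use the following data:
\begin{align*}
&\text{in general,}&&a=1,&&\mathcal M=\Pi,&&\Theta=\mathcal TP,&&\Psi_\psi=\Phi_\psi;\\
&\text{in case \eqref{eq:S},}&&a=\tfrac14,&&\mathcal M=\R\times\Sigma,&&\Theta=e^{\kappa_Jy_1}b,&&\Psi_\psi=\textstyle\sum_j\frac{e^{-\kappa_jy_1}}{2\kappa_j}\pi_j\psi .
\end{align*}
Let $\mathcal G$ be the Green operator of $\mathcal M$, and let $\mathcal S=(-T-3,-T)\times\Sigma$. If $v$ is harmonic in $\mathcal S$ and vanishes laterally, let $\alpha(v)$ be the sum over $j\leq J$ of the coefficients of $e^{\kappa_jy_1}$ in $\pi_jv$. This linear map is continuous for the norm of $L^2(\mathcal S)$, and $\alpha(\Theta)=b$.

\smallskip\noindent\emph{Step 1: the linearized problem.}
Let $0\leq V\in C_c^\infty((-\infty,0)\times(\Sigma\setminus\{0\}))$, and take $T$ so large that $\mathcal S$ lies to the left of its support. Let $\Lambda V$ be the projection of $\alpha(\mathcal G(V\Theta))$ on $F$. By Green's formula,
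$$
\int_\Sigma\psi\,\Lambda V\,dy'=\int_{\mathcal M}V\Theta\Psi_\psi\,dy\qquad(\psi\in F).
$$
Let $\psi\neq0$, and let $j$ be the largest index with $\pi_j\psi\neq0$. As $y_1\to-\infty$, $2\kappa_je^{(\kappa_j-\kappa_J)y_1}\Theta\Psi_\psi\to b\,\pi_j\psi$. This product is nontrivial by analyticity and has zero mean, so it changes sign. Thus the convex cone of all the $\Lambda V$ lies in no closed half-space, and so it equals $F$.

Choose a basis $f_i$ of $F$ and admissible $V_i^\pm$ with $\Lambda V_i^\pm=\pm f_i$, and fix $T$ accordingly. For $\xi=\sum\xi_if_i$, put $V_\xi=\sum(\xi_i^+V_i^++\xi_i^-V_i^-)\geq0$. Then $\Lambda V_\xi=\xi$.

\smallskip\noindent\emph{Step 2: the perturbed eigenfunction.}
Let $\tau=\e^{2+\sigma}$ in general, with $\sigma>0$ chosen below, and $\tau=e^{-1/\sqrt\e}$ in case \eqref{eq:S}. For $|\xi|\leq\tau$, let $q$ be given by \eqref{eq:q} with $V=V_\xi$; it tends to zero as required. We claim that there are $A=A(\e)>0$ and an eigenfunction $u$, continuous in $\xi$, such that $\widetilde u=u(x_*+\e y)/A$ is bounded in $L^2(\mathcal S)$ and
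\begin{equation}\label{eq:claim}
\alpha(\widetilde u)=\theta_\e b+\xi+o(\tau),\qquad\theta_\e\in\R,\quad\theta_\e\to1,
\end{equation}
uniformly in $\xi$.

We take for $u$ the orthogonal projection on the eigenspace of an approximate solution $\overline u\in\D(\Omega^\e)$ which tends to $u_0$. If $\mu\to1$ and the residual $-\Delta\overline u-\mu(p_0+q)\overline u$ has dual norm at most $\delta$, the spectral theorem gives
\begin{equation}\label{eq:quasi}
|\lambda-\mu|+\|u-\overline u\|_{\D}\leq C\delta .
\end{equation}

In the general case let $A=\e^k$ and $\mu=1$. Let $\zeta\in\D(\Pi)$ solve $-\Delta\zeta=V(\Theta+\zeta)$, so that $\zeta=\mathcal G(V\Theta)+O(\tau^2)$. With $\chi\in C_c^\infty(B(\eu,\frac34))$ equal to $1$ on $B(\eu,\frac12)$, set
$$
\overline u(x)=u_0(x)+\e^k\chi(x)\,(Z_{P^\flat}+\zeta)\Big(\frac{x-\eu}\e\Big).
$$
The residual is supported where $\nabla\chi\neq0$. The function $Z_{P^\flat}+\zeta$ decays as in \eqref{eq:Zdec} in the half-space and exponentially in the cylinder. Hence we can take $\delta=C\e^{k+N-1}\leq C\e^{k+2}$. In $\Omega^\e\cap B(\eu,\frac12)$, the error $z=u-\overline u$ solves
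$$
-\Delta z=\lambda qz+(\lambda-1)q\overline u .
$$
At the boundary point $(1,2\e,0,\dots,0)$, the domain $\Omega^\e$ has an exterior cone of size independent of $\e$. The local boundedness estimate and the H\"older estimate at such a boundary point \cite[Theorems 8.25 and 8.27]{GT}, together with \eqref{eq:quasi}, give
$$
|z|\leq C\e^{k+2+2\sigma}\quad\text{in }\Omega^\e\cap B(\eu,(T+4)\e),
$$
for some $\sigma>0$ independent of $\e$ and $q$. This fixes $\sigma$. Then $\widetilde u=\Theta+\mathcal G(V\Theta)+o(\tau)$ in $L^2(\mathcal S)$, which proves \eqref{eq:claim}.

In case \eqref{eq:S}, let $u^0\to u_0$ be the eigenfunction for $q=0$, and let $\mu$ be its eigenvalue. By simplicity, $u^0$ is odd. Expand it as in \eqref{eq:modes} about the point $\eu$. By \eqref{eq:odd} and Proposition \ref{p:right}, $\alpha_j=0$ for $j<J$, $\alpha_J=\e^k\theta_\e b$ with $\theta_\e\to1$, and $\sum_je^{-4\kappa_j}\|\alpha_j\|^2\leq C\e^{2k}$. By Lemma \ref{l:repr}, $\|\sum_j\beta_j\|\leq C\e^ke^{-\kappa_J/\e}$. So, with $A=\e^ke^{-3\kappa_J/(4\e)}$ and $x_*=\eu/4$,
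$$
\widetilde u^0:=u^0(x_*+\e y)/A\to\Theta\ \text{ in }L^2_{\rm loc}(\overline{\mathcal M}),\qquad\alpha(\widetilde u^0)=\theta_\e b .
$$
Let $\zeta\in H_0^1(\mathcal M)$ solve $-\Delta\zeta=\mu V(\widetilde u^0+\zeta)$. Then $\zeta=\mathcal G(V\Theta)+o(\tau)$, and $\zeta,\nabla\zeta$ are $O(\tau e^{-\kappa_1|y_1|})$ for large $|y_1|$. With $\chi\in C_c^\infty(0,\frac12)$ equal to $1$ near $\frac14$, set
$$
\overline u(x)=u^0(x)+A\chi(x_1)\,\zeta\Big(\frac{x-x_*}\e\Big).
$$
Now \eqref{eq:quasi} holds with $\delta=CA\tau e^{-c/\e}$. Rescaling loses only a power of $\e$, so $\widetilde u=\widetilde u^0+\zeta+o(\tau)$ in $L^2(\mathcal S)$. This gives \eqref{eq:claim} again.

\smallskip\noindent\emph{Step 3: the choice of $\xi$.}
After scaling, either $\pi_Jw=b$ or $\pi_Jw=0$. Put $\rho=1$ in the first case and $\rho=e^{(\kappa_J-\kappa_{J-1})L/2}$ in the second. The vector
$$
\xi_*=\rho\sum_{j<J}\frac{\kappa_J}{\kappa_j}\,e^{(\kappa_j-\kappa_J)L}\,\pi_jw\in F
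$$
is $O(e^{-c/\e})=o(\tau)$. By \eqref{eq:claim}, $\alpha(\widetilde u)=\theta(\xi)(b+H(\xi))$, where $\theta(\xi)\to1$ and $H(\xi)=\xi+o(\tau)\in F$ is continuous. Brouwer's theorem, applied to $\xi\mapsto\xi-H(\xi)+\xi_*$ on $\{|\xi|\leq\tau\}$, provides $\xi$ with $H(\xi)=\xi_*$.

Since $\widetilde u$ is bounded in $L^2(\mathcal S)$, we have $\sum_je^{-2\kappa_j(T+2)}\|\alpha_j\|^2\leq CA^2$. So the modes $j>J$ contribute $O(Ae^{-\kappa_{J+1}L})$ to $f$. For our choice of $\xi$ we obtain
$$
f=2\kappa_JA\,\theta(\xi)\,\rho\,e^{-\kappa_JL}\big(w+O(e^{-c/\e})\big).
$$
Lemma \ref{l:repr}, applied to a multiple of $u$, concludes the proof.
\end{pf}

\begin{pfn}{Theorem \ref{t:opt}}
Choose finitely many elements of $W(P)\setminus\{0\}$ realizing all the values of $d$, and a sequence $w_n$ in which each of them occurs infinitely often. Fix a ball $\mathcal O\Subset D^-$. Using Proposition \ref{p:tune}, we choose inductively $\e_n\downarrow0$, perturbations $q_n$, eigenfunctions $u_n$ on $\Omega^{\e_n}$ for $p_0+q_n$, and numbers $\delta_n>0$, such that:
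\begin{itemize}
\item $\|u_n-U_{w_n}\|_{L^2(\mathcal O)}\leq1/n$;
\item $\Omega^{\e_n}$ does not meet the supports of $q_1,\dots,q_{n-1}$; this is possible because they are compact subsets of $\{0<x_1<1,\ x'\neq0\}$;
\item $\|q_n\|_\infty\leq2^{-n}\min\{1,\delta_1,\dots,\delta_{n-1}\}$, and in case \eqref{eq:S} also $\|q_n\|_{C^n}\leq2^{-n}$;
\item if a function with values in $[0,\delta_n]$ and support in $B(\eu,2)$ is added to $p_0+q_n$, the eigenvalue near $1$ on $\Omega^{\e_n}$ still has an eigenfunction within $1/n$ of $u_n$ in $L^2(\mathcal O)$.
\end{itemize}
The last condition holds for small $\delta_n$ because the eigenvalue is simple.

Let $p=p_0+\sum_nq_n$. This weight is continuous and equals $p_0$ in $D^\pm$, which gives i). In case \eqref{eq:S} it is smooth and satisfies \eqref{eq:H}. On $\Omega^{\e_n}$ it equals $p_0+q_n+\sum_{m>n}q_m$. Hence a multiple of $u_{\e_n}$ lies within $2/n$ of $U_{w_n}$ in $L^2(\mathcal O)$. Along the indices with $w_n=w$, every profile given by Theorem \ref{t:main} is therefore proportional to $U_w$ in $\mathcal O$, and so in $D^-$ by unique continuation. This proves ii).
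\end{pfn}

\begin{pfn}{Corollary \ref{c:orders}}
The upper bound in i) follows from Theorems \ref{t:main} and \ref{t:ball}. The example follows from Theorems \ref{t:opt} and \ref{t:ball} with $P$ as in \eqref{eq:S}, for which $\ell=k-1$.

For ii), let $P=y_1y_3$. Let $\Sigma$ be the ellipsoid centered at $0$ with semiaxis $t<1$ in the direction $y_3$ and all other semiaxes equal to $1$. Then \eqref{eq:S} holds. Since $b$ is odd in $y_3$, $\kappa_J\geq\pi/t$. On the other hand, $\Sigma$ contains the product of $\{|y_3|<3t/5\}$ with a ball of radius $4/5$ in $\R^{N-2}$. So its $i$-th eigenvalue is at most $(5\pi/(6t))^2+C_i$, with $C_i$ independent of $t$. It follows that $\dim W(P)\to\infty$ as $t\to0^+$. Once $\dim W(P)>\dim(\PP_1\oplus\dots\oplus\PP_n)$, some $w\in W(P)\setminus\{0\}$ has $d(w)>n$, and Theorem \ref{t:opt} applies.
\end{pfn}

\end{document}
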